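\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BA}{{\mathbb{A}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\uz}{{\underline{z}}}
\newcommand{\uX}{{\underline{X}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Siegel-Weil type identities]{A short proof of the Siegel-Weil type identities for Eisenstein series induced from two Speh representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg and Soudry showed that, for an Eisenstein series on a general linear group induced from two Speh representations with the same cuspidal datum, each residue in the right half plane is a value of another series of this kind. We give a short proof. Both sides of their identity are the value at the origin of one holomorphic function, formed from an Eisenstein series with three inducing factors on the same group.
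\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\BA$ is the adele ring of a number field $F$, and $\tau$ is a fixed cuspidal automorphic representation of $\GL_n(\BA)$, irreducible and unitary. We write $\Delta(\tau,k)$ for the Speh representation of $\GL_{kn}(\BA)$ built from $\tau$. Given a pair $\underline{m}=(m_1,m_2)$ of positive integers with sum $m$, form the normalized parabolic induction
\begin{equation}\label{rho}
\rho_{\Delta(\tau,\underline{m}),s}=\Delta(\tau,m_1)|\det|^{\frac{s}{2}}\times\Delta(\tau,m_2)|\det|^{-\frac{s}{2}}.
\end{equation}
Each smooth, holomorphic section $f_s$ of \eqref{rho} defines an Eisenstein series $E(f_s)$ on $\GL_{mn}(\BA)$. The poles in the right half plane are known.

\begin{thm}[\cite{GS25}]\label{thm A}
As $f_s$ varies, the series $E(f_s)$ have poles in $\Re(s)\geq 0$ exactly at the points $\frac{m}{2}-i$, $0\leq i<\min(m_1,m_2)$, and none of these poles is multiple.
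\end{thm}

Ginzburg and Soudry identified the residues. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[\cite{GS26}]\label{thm B}
Fix an integer $0\leq i<\min(m_1,m_2)$. Put $\underline{m}'=(m-i,i)$ if $m_1\geq m_2$, and $\underline{m}'=(i,m-i)$ if $m_1<m_2$. For every smooth, holomorphic section $f_s$ of $\rho_{\Delta(\tau,\underline{m}),s}$, one can find a smooth, holomorphic section $\varphi_\zeta$ of $\rho_{\Delta(\tau,\underline{m}'),\zeta}$ with
\begin{equation}\label{main}
\Res_{s=\frac{m}{2}-i}E(f_s)=E(\varphi_\zeta)\Big|_{\zeta=\frac{|m_1-m_2|}{2}}.
\end{equation}
The pole on the left is at most simple, and the series on the right is holomorphic at the given point for all sections.
\end{thm}

When $i=0$, the factor $\Delta(\tau,0)$ is omitted and $E(\varphi_\zeta)=\varphi_\zeta$. The identities \eqref{main} are said to be of Siegel-Weil type because they resemble the first term identities of Kudla and Rallis \cite{KR94}.

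The proof in \cite{GS26} passes to a larger general linear group, and takes an Eisenstein series there at a point where Theorem \ref{thm A} makes it holomorphic. A constant term of this series is computed, and its intertwining operators are analyzed through normalized local operators and Rankin-Selberg $L$-functions. A comparison of exponents then singles out two terms whose poles must cancel.

Our proof stays on $\GL_{mn}$. At $s=\frac m2-i$, the two factors of \eqref{rho} correspond to linked segments $A$ and $B$. We cut $B$ into $C=A\cap B$ and $D=B\setminus A$, and consider the Eisenstein series induced from $(A,C,D)$. It has two polar hyperplanes through the point in question. The residue along one joins $D$ to $C$, and gives the series for $(A,B)$. The residue along the other joins $D$ to $A$, and gives the series for $(A\cup B,A\cap B)$. The identity \eqref{main} says that the two residues are compatible where the hyperplanes meet.

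This requires no computation of constant terms, exponents or local operators. It does not use Theorem \ref{thm A} either. The only inputs are the general theory of Eisenstein series, the cuspidal case $\tau\times\tau$, and the construction of Speh representations.

We now describe the related work. For $n=1$ and $F=\mathbb{Q}$, the poles and the residual representations were determined by Hanzer and Mui\'c \cite{HM15}. Boisseau \cite{B26} and Hegde \cite{H26} point out that the location of the poles, for any number of Speh factors, is already contained in the work of M{\oe}glin and Waldspurger (\cite{MW89}, Lemme III.2). Accordingly, we claim no novelty for the lemmas of Section \ref{sec poles}, and prove them only to make the argument self-contained.

The idea of evaluating one regularized Eisenstein series in two ways is also known. Halawi and Segal \cite{HS23} obtain Siegel-Weil identities for spherical vectors in this manner, from the Weyl invariant normalization of the Borel Eisenstein series (compare Ikeda \cite{I92}). Hegde \cite{H26}, reworking the rank two calculations of Langlands, compares residues along different hyperplanes by the functional equation. He also stresses the cancellation of poles by zeros, which occurs in Lemma \ref{nested} below. What we add is the choice of the triple $(A,C,D)$, which treats all $\tau$ and all sections at once.

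\section{The poles of $E(h,\uz)$ at $\uz=0$}\label{sec poles}

A \emph{segment} is a set $X=\{a,a+1,\dots,b\}$ of real numbers. Denote its cardinality by $|X|$, and put
$$
c(X)=\tfrac{a+b}{2},\qquad \Delta(X)=\Delta(\tau,|X|)|\det|^{c(X)}.
$$
We call an ordered pair of segments $(X,Y)$ \emph{adjacent} if $\min X=\max Y+1$.

Let $\uX=(X_1,\dots,X_r)$ be a sequence of segments. Let $P$ be the standard parabolic subgroup with blocks of sizes $n|X_1|,\dots,n|X_r|$ in the appropriate general linear group $G$. Let $V$ be its unipotent radical, and $K$ the standard maximal compact subgroup of $G(\BA)$. We denote by $I(\uX)$ the space of $K$-finite vectors of $\Delta(X_1)\times\cdots\times\Delta(X_r)$, regarded as complex valued functions on $G(\BA)$. For $h\in I(\uX)$ and $\uz\in\BC^r$, put
$$
h_{\uz}(g)=h(g)\prod_j|\det g_j|^{z_j},\qquad g\in V(\BA)\diag(g_1,\dots,g_r)K,
$$
and
\begin{equation}\label{eis}
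E(h,\uz)(g)=\sum_{\gamma\in P(F)\backslash G(F)}h_{\uz}(\gamma g).
\end{equation}
When $r=2$, we abbreviate $E(h,t)=E(h,(\frac t2,-\frac t2))$, so that $E(h,\uz)=|\det|^{\frac{z_1+z_2}{2}}E(h,z_1-z_2)$. We use the following standard facts.

\begin{itemize}
\item[(E1)] (\cite{L76}; \cite{BL24}, Theorem 2.3.) The series $E(h,\uz)$ continues meromorphically, with values in the functions of uniform moderate growth. Its poles lie on a locally finite family of hyperplanes $z_j-z_k=\mathrm{const}$.

Let $\sigma_j$ interchange the entries $j$ and $j+1$. The corresponding intertwining operator $M_j(t):I(\uX)\to I(\sigma_j\uX)$ is induced from that of the pair $(X_j,X_{j+1})$, and depends only on $t=z_j-z_{j+1}$. The function $M_j(t)h$ is meromorphic, with values in a finite dimensional space, and
\begin{equation}\label{fe}
E(h,\uz)=E\big(M_j(z_j-z_{j+1})h,\sigma_j\uz\big).
\end{equation}
The operator $M(w,\uz)$ of any permutation $w$ is the product of such operators along a reduced decomposition of $w$.

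\item[(E2)] (\cite{L76}; \cite{MW95}, VI.2.1.) Eisenstein series induced from the discrete spectrum are holomorphic on the unitary axis. Thus, if $c(X)=c(Y)$ and $h\in I(X,Y)$, then $E(h,t)$ is holomorphic at $t=0$.

\item[(E3)] Let $h\in I(\{x\},\{y\})$. At $t=0$, both $E(h,t)$ and $M_1(t)h$ are holomorphic if $x-y>1$, and have at most a simple pole if $x-y=1$ (\cite{J84}, \cite{MW89}). If $x=y$, then $M_1(0)=-1$ (\cite{KS88}, Proposition 6.3), so that $E(h,0)=0$ by \eqref{fe}.

\item[(E4)] (\cite{J84}, \cite{MW89}.) By construction, the $K$-finite vectors of $\Delta(\{a,\dots,b\})$ are the multi-residues at $\uz=0$, along the hyperplanes $z_j=z_{j+1}$, of the series $E(h,\uz)$, $h\in I(\{b\},\{b-1\},\dots,\{a\})$.
\end{itemize}

We also use summation in stages. Let $Q\supset P$ be obtained by merging consecutive blocks, and let $E^Q(h,\uz)$ be the sum \eqref{eis} restricted to $P(F)\backslash Q(F)$. On the Levi part of $Q$, this is a finite sum of products of Eisenstein series, one for each block of $Q$. Hence it is meromorphic, and its poles involve only the differences $z_j-z_{j+1}$ inside these blocks. We have
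\begin{equation}\label{stages}
E(h,\uz)(g)=\sum_{\gamma\in Q(F)\backslash G(F)}E^Q(h,\uz)(\gamma g)
\end{equation}
in the following sense. Let the inner differences range over a bounded polydisc, and multiply both sides by a rational function of them which makes $E^Q$ holomorphic there. Then the sum converges absolutely and locally uniformly once the other differences $z_j-z_{j+1}$ have large real parts (\cite{MW95}, II.1.5), and the equality holds by analytic continuation.

For an integer $e$, possibly negative, we write $e(X,Y)\leq e$ to mean that $t^eE(h,t)$ is holomorphic at $t=0$ for all $h\in I(X,Y)$.

\begin{lem}\label{pairs}
Assume that $e(X_j,X_k)\leq e_{jk}$ for all $j<k$. Then, for every $h\in I(\uX)$, the function
$$
\prod_{j<k}(z_j-z_k)^{e_{jk}}\,E(h,\uz)
$$
is holomorphic at $\uz=0$.
\end{lem}

\begin{proof}
The polar set of a meromorphic function has pure codimension one. By (E1), it is therefore enough to show that $e(X_j,X_k)\leq e$ implies that $(z_j-z_k)^eE(h,\uz)$ has no pole along the hyperplane $z_j=z_k$. We use induction on $k-j$.

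If $k=j+1$, let $Q$ merge the blocks $j$ and $k$. By assumption, $(z_j-z_k)^eE^Q(h,\uz)$ is holomorphic near $z_j=z_k$. By \eqref{stages}, $(z_j-z_k)^eE(h,\uz)$ is holomorphic at the points of this hyperplane where the other differences $z_l-z_{l+1}$ have large real parts.

If $k>j+1$, write $M_{k-1}(t)h=\sum_\nu a_\nu(t)h_\nu$, a finite sum with scalar meromorphic coefficients. By \eqref{fe},
$$
E(h,\uz)=\sum_\nu a_\nu(z_{k-1}-z_k)E(h_\nu,\sigma_{k-1}\uz).
$$
The coefficients have no pole along $z_j=z_k$, since $z_{k-1}-z_k$ is not constant there. In $E(h_\nu,\sigma_{k-1}\uz)$, the segment $X_k$ and its variable $z_k$ occupy the place $k-1$, so the induction hypothesis applies.
\end{proof}

\begin{lem}\label{adjacent}
Let $(X,Y)$ be adjacent, and let $h\in I(X,Y)$. Then $E(h,t)$ and $M_1(t)h$ have at most simple poles at $t=0$. The map $h\mapsto\Res_{t=0}E(h,t)$ sends $I(X,Y)$ onto $I(X\cup Y)$, the space of $K$-finite vectors of $\Delta(X\cup Y)$.
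\end{lem}

\begin{proof}
Let $\underline{x}$ be the sequence of the points of $X\cup Y$ in decreasing order, viewed as one-point segments, and let $\phi\in I(\underline{x})$. Put $k=|X|$ and $p(\uz)=\prod_{j\neq k}(z_j-z_{j+1})$. By (E3) and Lemma \ref{pairs},
$$
\Phi(\uz)=(z_k-z_{k+1})p(\uz)E(\phi,\uz)
$$
is holomorphic at $0$. By (E4), $\Phi(0)$ runs over $I(X\cup Y)$ as $\phi$ varies.

Let $Q$ be the parabolic subgroup attached to $(X,Y)$. The same reasoning, applied to each block of $Q$, shows that $p(\uz)E^Q(\phi,\uz)$ is holomorphic at $0$, and that its value $R\phi$ at $0$ runs over $I(X,Y)$. Let $\uz(t)$ have its first $k$ coordinates equal to $\frac t2$, and the others equal to $-\frac t2$. By \eqref{stages}, $\Phi(\uz(t))=tE(R\phi,t)$. This proves the assertions about $E$.

Let $w$ interchange the two blocks, and let $Q'$, $R'$ be the analogs of $Q$, $R$ for $(Y,X)$. Both $M(w,\uz)$ and $M_1(t)$ are given by integration over the unipotent radical of $Q'$. This integration commutes with summation over the rational points of the Levi part, so it carries $E^Q(\phi,\uz)$ to $E^{Q'}(M(w,\uz)\phi,w\uz)$. Multiplying by $p(\uz)$ and restricting to $\uz(t)$, first with $\Re(t)$ large, we get
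$$
M_1(t)R\phi=R'M(w,\uz(t))\phi.
$$
Now $M(w,\uz(t))$ is a product of operators $M_j(t)$, one for each pair $(\{x\},\{y\})$ with $x\in X$, $y\in Y$. One pair has $x-y=1$, and all others have $x-y>1$. By (E3), the product has at most a simple pole at $t=0$.
\end{proof}

Suppose that $(X_j,X_{j+1})$ is adjacent. Inducing the residue map of Lemma \ref{adjacent}, we obtain a surjective intertwining map
$$
R_j:I(\uX)\longrightarrow I(X_1,\dots,X_j\cup X_{j+1},\dots,X_r).
$$
By \eqref{stages}, we have the following equality of meromorphic functions on the hyperplane $z_j=z_{j+1}$:
\begin{equation}\label{join}
(z_j-z_{j+1})E(h,\uz)\Big|_{z_j=z_{j+1}}=E\big(R_jh,(z_1,\dots,z_j,z_{j+2},\dots,z_r)\big).
\end{equation}

The next lemma is the only part of Theorem \ref{thm A} that we still need.

\begin{lem}\label{nested}
If $Y\subset X$ and $c(X)\geq c(Y)$, then $e(X,Y)\leq 0$.
\end{lem}

\begin{proof}
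We use induction on $|X|+|Y|$. By (E2), we may assume that $c(X)>c(Y)$, and then $c(X)\geq c(Y)+\frac12$.

Suppose that $|Y|>1$. Let $y=\min Y$ and $Y'=Y\setminus\{y\}$. The induction hypothesis applies to $(X,Y')$ and to $(X,\{y\})$. By Lemmas \ref{pairs} and \ref{adjacent}, $(z_2-z_3)E(h,\uz)$ is holomorphic at $0$ for all $h\in I(X,Y',\{y\})$. Its restriction to $z_2=z_3$ is $E(R_2h,(z_1,z_2))$, and $R_2h$ runs over $I(X,Y)$.

Suppose that $Y=\{y\}$. Let $x=\max X$ and $X'=X\setminus\{x\}$, so that $y\in X'$ and $c(X')\geq y$. Apply Lemma \ref{pairs} to $h\in I(\{x\},X',\{y\})$. If $x>y+1$, then Lemma \ref{adjacent}, (E3) and the induction hypothesis allow $(e_{12},e_{13},e_{23})=(1,0,0)$. If $x=y+1$, then $X'=\{y\}$, and (E3) allows $(e_{12},e_{13},e_{23})=(1,1,-1)$. In both cases $e_{13}+e_{23}=0$. Hence the holomorphic function of Lemma \ref{pairs} restricts on $z_1=z_2$ to $E(R_1h,(z_1,z_3))$, and $R_1h$ runs over $I(X,Y)$.
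\end{proof}

\section{Proof of Theorem \ref{thm B} for $m_1\geq m_2$}

Let $m_1\geq m_2$ and $0\leq i<m_2$. Put $s_0=\frac m2-i$ and $\zeta_0=\frac{m_1-m_2}{2}$. Let $A$ and $B$ be the segments with
$$
|A|=m_1,\quad c(A)=\tfrac{s_0}{2},\qquad |B|=m_2,\quad c(B)=-\tfrac{s_0}{2},
$$
and put $C=A\cap B$, $D=B\setminus A$. Since $\max B-\min A=i-1$, the set $C$ consists of the $i$ smallest points of $A$, which are also the $i$ largest points of $B$. Thus $(A,D)$ is adjacent, and $A\cup D=A\cup B$ has $m-i$ points, with
$$
c(A\cup B)=\tfrac{s_0}{2}-\tfrac{m_2-i}{2}=\tfrac{\zeta_0}{2}.
$$
If $i>0$, then $(C,D)$ is adjacent as well, and
$$
c(C)=\tfrac{s_0}{2}-\tfrac{m_1-i}{2}=-\tfrac{\zeta_0}{2}.
$$
Therefore $I(A,B)$ and $I(A\cup B,C)$ are the spaces of $K$-finite vectors of $\rho_{\Delta(\tau,\underline{m}),s_0}$ and $\rho_{\Delta(\tau,(m-i,i)),\zeta_0}$, respectively.

\begin{prop}\label{key}
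Assume that $i>0$. Then $e(A,B)\leq 1$ and $e(A\cup B,C)\leq 0$. For $h\in I(A,C,D)$, put
\begin{equation}\label{sections}
f=R_2h\in I(A,B),\qquad \varphi=R_1\big(\Res_{t=0}M_2(t)h\big)\in I(A\cup B,C).
\end{equation}
Then
\begin{equation}\label{identity}
\Res_{t=0}E(f,t)=E(\varphi,0).
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{nested} gives $e(A,C)\leq 0$ and, since $\zeta_0\geq 0$, also $e(A\cup B,C)\leq 0$. Lemma \ref{adjacent} gives $e(A,D)\leq1$ and $e(C,D)\leq 1$. By Lemma \ref{pairs}, the function
$$
H(\uz)=(z_1-z_3)(z_2-z_3)E(h,\uz)
$$
is holomorphic at $\uz=0$. We compute $H(0)$ in two ways.

On the hyperplane $z_2=z_3$, formula \eqref{join} gives
$$
H(z_1,z_2,z_2)=(z_1-z_2)E(f,(z_1,z_2)).
$$
Hence $E(f,t)$ has at most a simple pole at $t=0$, with residue $H(0)$. Since $R_2$ is surjective, $e(A,B)\leq 1$.

By Lemma \ref{adjacent}, the function $h'(t)=tM_2(t)h$ is holomorphic at $t=0$. It takes values in a finite dimensional subspace of $I(A,D,C)$. By \eqref{fe},
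$$
H(\uz)=(z_1-z_3)E\big(h'(z_2-z_3),(z_1,z_3,z_2)\big).
$$
On the hyperplane $z_1=z_3$, formula \eqref{join} now gives
$$
H(z_1,z_2,z_1)=E\big(R_1h'(z_2-z_1),(z_1,z_2)\big).
$$
Since $e(A\cup B,C)\leq 0$, we may let $z_1,z_2$ tend to $0$, and we obtain $H(0)=E(R_1h'(0),0)=E(\varphi,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B} for $m_1\geq m_2$]
If $i=0$, we omit the empty segment $C$, and replace \eqref{sections} by $f=h$ and $\varphi=R_1h$. Then the conclusions of Proposition \ref{key} hold by Lemma \ref{adjacent}. So, for every $i$, it remains only to pass from $K$-finite vectors to smooth sections.

The Eisenstein series $E(\cdot,t)$ extend to the smooth induced representations as meromorphic families of continuous linear maps \cite{La08}. Their Laurent coefficients at $t=0$ are therefore continuous. Since the $K$-finite vectors are dense, the two bounds on the poles in Proposition \ref{key} hold for smooth vectors, and the two sides of \eqref{identity} are continuous in $f$ and $\varphi$.

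The maps $h\mapsto f$ and $h\mapsto\varphi$ are intertwining maps, being built from residues at simple poles. By the theorem of Casselman and Wallach (\cite{W92}, Chapter 11), a map of Harish-Chandra modules extends continuously to the smooth globalizations, and a surjection extends to a surjection. Apply this to the vectors of each fixed level at the finite places. It follows that \eqref{identity} holds for all smooth $h$, and that every smooth $f$ comes from such an $h$.

Now let $f_s$ be a smooth, holomorphic section of $\rho_{\Delta(\tau,\underline{m}),s}$, and let $f$ be its value at $s_0$. With $t=s-s_0$, the difference $f_s-f_{(\frac t2,-\frac t2)}$ is $t$ times a holomorphic section. Hence $E(f_s)$ has at most a simple pole at $s_0$, with residue $\Res_{t=0}E(f,t)$. Choose a smooth $h$ which maps to $f$, let $\varphi$ be the corresponding vector, and put
$$
\varphi_\zeta=\varphi_{(\frac{\zeta-\zeta_0}{2},-\frac{\zeta-\zeta_0}{2})}.
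$$
This is a smooth, holomorphic section of $\rho_{\Delta(\tau,(m-i,i)),\zeta}$, and \eqref{identity} becomes \eqref{main}.
\end{proof}

\section{Proof of Theorem \ref{thm B} for $m_1<m_2$}

This case follows from the previous one by symmetry. On each general linear group, let $\theta(g)=J\,{}^tg^{-1}J$, where $J$ is the antidiagonal permutation matrix. The involution $\theta$ preserves the rational points, the upper triangular subgroup and $K$. It inverts the determinant, and
$$
\theta(\diag(g_1,\dots,g_r))=\diag(\theta(g_r),\dots,\theta(g_1)).
$$
The representation $\tau'=\{\phi\circ\theta:\phi\in\tau\}$ is again irreducible, unitary and cuspidal. Composition with $\theta$ commutes with the formation of Eisenstein series, and it replaces a parameter $(z_1,\dots,z_k)$ by $(-z_k,\dots,-z_1)$. This substitution fixes the point $(\frac{k-1}{2},\dots,\frac{1-k}{2})$ and permutes the differences $z_j-z_{j+1}$. By (E4), composition with $\theta$ carries $\Delta(\tau,k)$ onto $\Delta(\tau',k)$. Hence it carries the smooth, holomorphic sections of $\rho_{\Delta(\tau,(k_1,k_2)),s}$ bijectively onto those of $\rho_{\Delta(\tau',(k_2,k_1)),s}$.

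Let $m_1<m_2$ and $0\leq i<m_1$, and let $f_s$ be a smooth, holomorphic section of $\rho_{\Delta(\tau,\underline{m}),s}$. Apply the case already proved to $\tau'$, the pair $(m_2,m_1)$ and the section $f_s\circ\theta$. We obtain a smooth, holomorphic section $\varphi'_\zeta$ of $\rho_{\Delta(\tau',(m-i,i)),\zeta}$ with
$$
\Res_{s=\frac m2-i}E(f_s\circ\theta)=E(\varphi'_\zeta)\Big|_{\zeta=\frac{m_2-m_1}{2}}.
$$
Composing with $\theta$ gives \eqref{main} for the section $\varphi_\zeta=\varphi'_\zeta\circ\theta$ of $\rho_{\Delta(\tau,(i,m-i)),\zeta}$. The assertions about the order of the pole and about holomorphy transfer in the same way. This completes the proof of Theorem \ref{thm B}. \qed

\end{document}
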